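\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}
\DeclareMathOperator{\SL}{SL}

\title{Totally non congruence Veech groups from two cycles of prime length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Veech group of a reduced origami has finite index in $\SL(2,\ZZ)$. It is called a totally non congruence group if it maps onto $\SL(2,\ZZ/n\ZZ)$ for every $n$. Schlage-Puchta and Weitze-Schmith\"usen proved that this happens for infinitely many origamis in each stratum. We give a short proof of their theorem: any two non-commuting $p$-cycles in $S_p$, with $p$ prime, define such an origami, and conjugating a suitable $p$-cycle by an involution produces such a pair in any prescribed stratum.
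\end{abstract}

\section{Introduction}

An {\em origami}, or {\em square-tiled surface}, is a translation surface assembled from finitely many unit squares. It can be encoded by two permutations, which record the horizontal and the vertical gluings. Its {\em stratum} is given by the cone angles of its singularities, and its {\em Veech group} is its stabiliser under the action of $\SL(2,\RR)$ on translation surfaces. For reduced origamis this group has finite index in $\SL(2,\ZZ)$, and one would like to know which subgroups arise. If the genus may vary, there are very many: by \cite{EM}, every finite index subgroup of the principal congruence group $\Gamma(2)$ which contains $-I$ is a Veech group.

Inside a fixed stratum, congruence groups appear to be the exception. Hubert and Leli\`evre \cite{HL05} showed that in $\HHH_2(2)$ they occur for only one orbit of reduced origamis. Weitze-Schmith\"usen \cite{WS} then studied the opposite extreme. A finite index subgroup of $\SL(2,\ZZ)$ is a {\em totally non congruence group} if its reduction modulo $n$ is all of $\SL(2,\ZZ/n\ZZ)$ for every $n \geq 1$. She found infinitely many origamis with such a Veech group in each stratum with a single singularity. Schlage-Puchta and Weitze-Schmith\"usen extended this to all strata \cite[Theorem~2]{SW}. They glue origamis from two kinds of building blocks, one for a zero of even order and one for a pair of zeros of odd order, and determine the cylinders in three directions. They then use Dirichlet's theorem to choose the number of squares so that a criterion on parabolic elements \cite[Theorem~1]{SW} applies.

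The purpose of this article is to give a simpler proof of their result. The first step is a criterion whose hypothesis involves only the two defining permutations.

\begin{thmintro}
Let $p$ be a prime and let $\sigma_a,\sigma_b \in S_p$ be $p$-cycles which do not commute. Then the origami $(\sigma_a,\sigma_b)$ is reduced and its Veech group is a totally non congruence group.
\end{thmintro}

The second step is to find two $p$-cycles whose commutator has a given cycle type. We take $\sigma_b$ to be the conjugate of $\sigma_a$ by an involution. Then $\sigma_b$ is automatically a $p$-cycle, and for a suitable $\sigma_a$ the commutator is computed in one line. The parities of the zeros play no role, no diagonal cylinders have to be traced, and $p$ is subject to no congruence condition. We obtain \cite[Theorem~2]{SW} in the following explicit form.

\begin{thmintro}
Let $g \geq 2$ and let $\alpha_1,\ldots,\alpha_s$ be positive integers with sum $2g-2$. For every prime $p \geq 4g-4+s$ there is a reduced origami with $p$ squares in $\HHH_g(\alpha_1,\ldots,\alpha_s)$ whose Veech group is a totally non congruence group. In particular, there are infinitely many origamis with such a Veech group in each stratum.
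\end{thmintro}

In genus one there is nothing to prove, since the tori $\RR^2/k\ZZ^2$ have Veech group $\SL(2,\ZZ)$.

Both steps have predecessors. The idea of combining parabolic elements with coprime exponents is taken from \cite[Theorem~2]{WS} and \cite[Theorem~1]{SW}, and our congruence (\ref{eq:key}) is an explicit substitute for \cite[Lemma~2]{SW}. Origamis with one horizontal and one vertical cylinder are already used in \cite[Section~5]{WS}. Closest to Theorem~\ref{thm:criterion} is an argument of Thevis \cite{Th} for the regular origami with group $A_p$ and generators $(1,2,3)$ and $(1,\ldots,p)$. She treats the primes other than $p$ by two $p$-cycles, and the prime $p$ by two permutations with a fixed point. What we add is that such fixed points always exist.

The existence statement in the second step is known. Jeffreys \cite[Theorems~1.1 and~1.3]{Je} proves it with the optimal number of squares, by an induction starting from several families of base cases. See also \cite{AMN} for one singularity and \cite{Va,BBW} for related work on commutators of cycles. Allowing $2g-2$ extra squares lets us give a short direct construction instead. It starts from the classical way of writing a cycle as a product of two involutions. Our proofs use only the standard facts in Section~\ref{sec:prelim}.

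\section{Preliminaries}\label{sec:prelim}

We collect the notation and the basic facts that we need; see \cite[Section~2]{WS} for more background. Permutations are composed from right to left.

\medskip
\noindent\textbf{Origamis and strata.}
Let $\sigma_a,\sigma_b \in S_L$ generate a transitive group. The origami $O = (\sigma_a,\sigma_b)$ consists of unit squares $1,\ldots,L$, where square $\sigma_a(x)$ is glued to the right of square $x$ and square $\sigma_b(x)$ on top of it. Simultaneously conjugate pairs define the same origami. The commutator
\[
[\sigma_b,\sigma_a] = \sigma_b\sigma_a\sigma_b^{-1}\sigma_a^{-1}
\]
moves left, down, right and up, so it turns by $2\pi$ around the lower left corner of a square. Its cycles of length $k$ therefore correspond to the vertices of cone angle $2\pi k$. The vertices with $k>1$ are the {\em singularities}. Thus, for positive integers $\alpha_1,\ldots,\alpha_s$ with sum $2g-2$, the origami lies in the stratum $\HHH_g(\alpha_1,\ldots,\alpha_s)$ exactly if the non-trivial cycles of $[\sigma_b,\sigma_a]$ have lengths $\alpha_1+1,\ldots,\alpha_s+1$. In particular, its genus is at least $2$ if $\sigma_a$ and $\sigma_b$ do not commute.

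\medskip
\noindent\textbf{Veech groups.}
The matrices
\[
T = \bpm 1&1\\0&1 \epm \quad\text{and}\quad T' = \bpm 1&0\\1&1 \epm
\]
generate $\SL(2,\ZZ)$, and their reductions generate $\SL(2,\ZZ/n\ZZ)$ for every $n$. They act on origamis by (cf.~\cite[Section~2.2]{WS})
\begin{equation}\label{eq:action}
T\cdot(\sigma_a,\sigma_b) = (\sigma_a,\sigma_b\sigma_a^{-1}), \qquad
T'\cdot(\sigma_a,\sigma_b) = (\sigma_b^{-1}\sigma_a,\sigma_b).
\end{equation}
An origami $O$ of genus at least $2$ is {\em reduced} if the lattice $\Lambda$ spanned by the vectors of its saddle connections is $\ZZ^2$. In this case the Veech group $\Gamma(O)$ is the stabiliser of $O$ in $\SL(2,\ZZ)$. It has finite index, as there are only finitely many origamis with $L$ squares.

If the genus is at least $2$ and $L$ is prime, then $O$ is reduced \cite[Lemma~2.2]{HL06}. Indeed, $O$ is a branched cover of $\RR^2/\Lambda$ of some degree $D>1$, and comparing areas gives $L = D\cdot[\ZZ^2:\Lambda]$.

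\section{A criterion for origamis with a prime number of squares}

For a pair of $p$-cycles, the Veech group contains $T^p$ and $T'^{\,p}$. We find two more parabolic elements, with exponent prime to $p$, and use them to recover $T$ and $T'$ modulo $n$.

\begin{thm}\label{thm:criterion}
Let $p$ be a prime and let $\sigma_a,\sigma_b \in S_p$ be $p$-cycles which do not commute. Then the origami $(\sigma_a,\sigma_b)$ is reduced and its Veech group is a totally non congruence group.
\end{thm}

\begin{proof}
By Section~\ref{sec:prelim}, $O = (\sigma_a,\sigma_b)$ is reduced. Its Veech group $\Gamma$ contains $T^p$ and $T'^{\,p}$ by (\ref{eq:action}). Put
\[
m = (p-1)! \quad\text{and}\quad U_j = T^{-j}T'T^{j}.
\]
Since $\sigma_a$ is a $p$-cycle, each square $x$ satisfies $\sigma_b(x) = \sigma_a^j(x)$ for some $j \in \{0,\ldots,p-1\}$. For this $j$ the permutation $\sigma_b\sigma_a^{-j}$ has a fixed point, so its order divides $m$. Hence $T'^{\,m}$ fixes $T^j\cdot O = (\sigma_a,\sigma_b\sigma_a^{-j})$, which means that $U_j^m \in \Gamma$. As $\sigma_b$ is not a power of $\sigma_a$, at least two values $j \neq k$ occur when $x$ varies. So we have
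\[
U_j^m,\ U_k^m \in \Gamma, \qquad\text{where $m$ and $d = k-j$ are prime to $p$.}
\]

Now let $H$ be the image of $\Gamma$ in $\SL(2,\ZZ/n\ZZ)$. Write $n = qr$, where $q$ is a power of $p$ (possibly $1$) and $r$ is prime to $p$. Choose a multiple $e$ of $m$ with $ed \equiv 1 \pmod q$, and put $W = T'^{\,e}T^{-d}$. Then
\begin{equation}\label{eq:key}
WT'W^{-1} \equiv \bpm 1&-d\\ e&0 \epm \bpm 1&0\\1&1 \epm \bpm 0&d\\ -e&1 \epm \equiv T^{-d^2} \pmod q.
\end{equation}
Conjugating by $T^{-j}$ gives $U_j^{e}U_kU_j^{-e} \equiv T^{-d^2} \pmod q$, and therefore
\[
U_j^{e}\,U_k^{mr}\,U_j^{-e} \equiv T^{-d^2mr} \pmod q.
\]
Both sides are the identity modulo $r$, so this congruence holds modulo $n$. Its left hand side lies in $\Gamma$. Thus $H$ contains $T^{d^2mr}$ and $T^p$, and since the exponents are coprime, it contains $T$. Then $H$ contains $T^jU_j^mT^{-j} = T'^{\,m}$ and $T'^{\,p}$, and hence $T'$. We conclude that $H = \SL(2,\ZZ/n\ZZ)$.
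\end{proof}

Note that $T^j \notin \Gamma$, because $\sigma_b\sigma_a^{-j}$ has a fixed point and $\sigma_b$ has none. So $\Gamma$ is a proper subgroup of $\SL(2,\ZZ)$, and in particular it is not a congruence group.

\section{Pairs of cycles in every stratum}

It remains to realise each stratum by two cycles of full length. The length need not be prime for this.

\begin{lem}\label{lem:cycles}
Let $g \geq 2$ and let $\alpha_1,\ldots,\alpha_s$ be positive integers with sum $2g-2$. For every $L \geq 4g-4+s$ there are $L$-cycles $\sigma_a,\sigma_b \in S_L$ such that the origami $(\sigma_a,\sigma_b)$ lies in $\HHH_g(\alpha_1,\ldots,\alpha_s)$.
\end{lem}

\begin{proof}
Put $N = 2g-2+s$. Cut $\{1,\ldots,N\}$ into intervals of sizes $\alpha_1+1,\ldots,\alpha_s+1$, and join consecutive numbers in the same interval by an edge. There are $2g-2$ edges. Call their left endpoints
\[
x_1 < z_1 < x_2 < z_2 < \ldots < x_{g-1} < z_{g-1},
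\]
and put $y_i = N+2i-1$ for $1 \leq i \leq g-1$. Each of
\[
u = \prod_{i=1}^{g-1}(x_i,x_i+1), \qquad
v = \prod_{i=1}^{g-1}(y_i,y_i+1), \qquad
w = \prod_{i=1}^{g-1}(z_i,z_i+1)
\]
is a product of disjoint transpositions in $S_L$. Moreover $v$ commutes with $w$, since their supports are disjoint.

{\em The non-trivial cycles of $uw$ are supported exactly on the $s$ intervals.} Indeed, $uw$ has one transposition as a factor for each edge. Multiplying a permutation by a transposition of two points from different cycles merges these two cycles. As the edges form a forest, it follows by induction that the cycles of each partial product are the connected components formed by the edges used so far.

{\em There is an $L$-cycle $\sigma_a$ which for all $i$ maps}
\begin{equation}\label{eq:arrows}
x_i \mapsto y_i \mapsto z_i \qquad\text{and}\qquad x_i+1 \mapsto y_i+1 \mapsto z_i+1.
\end{equation}
Indeed, at most one of these arrows starts at any given number, and at most one ends there. They form no closed loop: along a chain of arrows every second number lies in $\{1,\ldots,N\}$, and these numbers increase because $x_i<z_i$. So the arrows split $\{1,\ldots,L\}$ into disjoint chains, where an unused number counts as a chain. Writing the chains one after another gives $\sigma_a$.

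Now let $\sigma_b = u\sigma_au$. It is conjugate to $\sigma_a$ and thus an $L$-cycle. By (\ref{eq:arrows}) we have $\sigma_au\sigma_a^{-1} = v$ and $\sigma_av\sigma_a^{-1} = w$. Hence $\sigma_b = uv\sigma_a$ and
\[
[\sigma_b,\sigma_a] = uv\cdot\sigma_a(vu)\sigma_a^{-1} = uv\cdot wv = uw.
\]
So the non-trivial cycles of the commutator have lengths $\alpha_1+1,\ldots,\alpha_s+1$.
\end{proof}

\begin{ex}\label{ex:H13}
For $\HHH_3(1,3)$ and $L = 11$, the intervals are $\{1,2\}$ and $\{3,4,5,6\}$, and
\[
u = (1,2)(4,5), \qquad v = (7,8)(9,10), \qquad w = (3,4)(5,6).
\]
The chains are $1 \mapsto 7 \mapsto 3$, then $2 \mapsto 8 \mapsto 4 \mapsto 9 \mapsto 5 \mapsto 10 \mapsto 6$, and the single number $11$. This gives
\[
\sigma_a = (1,7,3,2,8,4,9,5,10,6,11), \qquad \sigma_b = (2,7,3,1,8,5,9,4,10,6,11),
\]
with commutator $(1,2)(3,5,6,4)$ (cf.~Figure~\ref{fig:H13}).
\end{ex}

\begin{figure}[ht]
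\centering
\begin{tikzpicture}[scale=0.9]
\foreach \pos/\lab/\upper in {0/1/8,1/7/3,2/3/1,3/2/7,4/8/5,5/4/10,6/9/4,7/5/9,8/10/6,9/6/11,10/11/2}{
  \draw (\pos,0) rectangle ++(1,1);
  \node at (\pos+0.5,0.5) {$\lab$};
  \node at (\pos+0.5,1.25) {\scriptsize $\upper$};
}
\foreach \pos in {0,3,11} \fill (\pos,0) circle (2.5pt);
\foreach \pos in {2,10} \fill (\pos,1) circle (2.5pt);
\foreach \pos in {2,5,7,9} \draw[fill=white] (\pos,0) circle (2.5pt);
\foreach \pos in {1,4,6,8} \draw[fill=white] (\pos,1) circle (2.5pt);
\end{tikzpicture}
\caption{The origami of Example~\ref{ex:H13}. The two ends of the row are glued, and above each square stands the label of its upper neighbour. The zeros $\bullet$ and $\circ$ have orders $1$ and $3$.}
\label{fig:H13}
\end{figure}

The main result is now immediate.

\begin{thm}\label{thm:main}
Let $g \geq 2$ and let $\alpha_1,\ldots,\alpha_s$ be positive integers with sum $2g-2$. For every prime $p \geq 4g-4+s$ there is a reduced origami with $p$ squares in $\HHH_g(\alpha_1,\ldots,\alpha_s)$ whose Veech group is a totally non congruence group. In particular, there are infinitely many origamis with such a Veech group in each stratum.
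\end{thm}

\begin{proof}
Take the two cycles of Lemma~\ref{lem:cycles} for $L = p$. Their commutator is non-trivial, so Theorem~\ref{thm:criterion} applies. There are infinitely many primes, and different primes give different origamis.
\end{proof}

\noindent{\small Numbers of cited statements and sections refer to the arXiv versions.}

\end{document}
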